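\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cBF}{\mathsf{BF}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cV}{\mathsf{V}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\ACtwo}{\mathrm{AC}^0[2]}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\parL}{{\oplus}\mathrm{L}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\Sig}{\Sigma^{\mathrm{p}}_2}
\newcommand{\Tht}{\Theta^{\mathrm{p}}_2}
\newcommand{\ScoNP}{\#{\cdot}\mathrm{coNP}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\MEMB}{\mathrm{MEM}_{\mathrm{b}}}
\newcommand{\MEMC}{\mathrm{MEM}_{\mathrm{c}}}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\UNSAFE}{\mathrm{UNSAFE}}
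\newcommand{\LIN}{\mathrm{LIN}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathrm{T}}}

\title{The Exact Complexity of Reasoning for Fragments of Autoepistemic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Creignou, Meier, Thomas and Vollmer classified expansion existence, brave reasoning and cautious reasoning in autoepistemic logic by the set of permitted Boolean connectives. For affine connectives they left a gap between $\parL$-hardness and membership in $\PT$. We close this gap: all three problems are $\parL$-complete. More generally, we determine their exact complexity for every pair of finite sets of connectives, one used outside and one inside the scope of the belief operator. Expansion existence is always either in $\AC$ or complete for one of $\ACtwo$, $\TC$, $\NC$, $\parL$, $\NP$, $\Tht$ and $\Sig$. We also classify the problem of counting stable expansions for all such pairs.
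\end{abstract}

\section{Introduction}

Moore's autoepistemic logic~\cite{Moo} models an agent who reasons about what it does and does not believe. It has an operator $L$, where $L\varphi$ is read as ``$\varphi$ is believed'', and it assigns to a set of premises its \emph{stable expansions}, the belief sets that the agent may coherently adopt. There can be none, one or many of them. One therefore asks whether there is an expansion (\emph{expansion existence}), whether a formula lies in some expansion (\emph{brave reasoning}), and whether it lies in all of them (\emph{cautious reasoning}). By work of Niemel\"a~\cite{Nie} and Gottlob~\cite{Got92}, these problems are complete for the second level of the polynomial hierarchy.

Creignou, Meier, Thomas and Vollmer~\cite{CMTV} studied what happens when, in the manner of Lewis~\cite{Lew}, only connectives from a fixed finite set $B$ are permitted; see also the survey~\cite{TV}. They reduced the question to seven cases. Expansion existence is $\Sig$-complete for arbitrary and for monotone connectives, and $\NP$-complete for disjunction. For conjunction, for negation and for the empty set of connectives they proved membership in logarithmic space. For affine connectives they proved $\parL$-hardness and membership in $\PT$, and left the exact complexity as an open problem. We know of no later work that settles it.

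We show that the affine case is $\parL$-complete for all three problems. The algorithm of~\cite{CMTV} performs two successive Gaussian eliminations. We replace it by a single system of linear equations that can be written down in logarithmic space. Its unknowns are the truth values of the beliefs and, for each belief, a model of the premises and a linear combination of the premises. The model has to be a countermodel if the belief is false, and the combination has to yield a derivation if the belief is true. The point is that this case distinction can itself be expressed linearly. We also match upper and lower bounds in the logspace cases. In particular, the conjunctive fragment is $\TC$-complete, although its implication problem is in $\AC$~\cite{BMTV}.

These results are the diagonal of a more general classification. A connective can combine statements about beliefs, or it can form the content of a belief. We permit a set $B$ in the first role and a set $C$ in the second, and we determine the exact complexity for all pairs $(B,C)$. This locates the sources of hardness more precisely. Monotone premises are only $\NP$-complete unless both $\land$ and $\lor$ are available inside $L$. Affine premises become $\NP$-complete as soon as one of $\land,\lor$ is available inside $L$, and $\Sig$-complete with both. Two degrees, $\NC$ and $\Tht$, occur only off the diagonal.

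Several ingredients come from earlier work. The $\Sig$- and $\NP$-completeness results for $B=C$, and the $\parL$-hardness for $B=C$, are due to~\cite{Got92,CMTV}, and our reductions for these classes adapt their gadgets. The $\Tht$ entry rests on Gottlob's theorem on trees of $\NP$ queries~\cite{Got95}, which he already applied to membership in stable sets. Bounds of the form $\AC$ and $\ACtwo$ for unary connectives are familiar from~\cite{BMTV,Tho}; we include them for completeness and claim no novelty for them.

Section~\ref{sec:prelim} collects the tools from complexity theory and Post's lattice, and Section~\ref{sec:ael} introduces the logic. The decision problems are classified in Section~\ref{sec:results} and the counting problem in Section~\ref{sec:count}. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We use the classes $\AC\subseteq\ACtwo\subseteq\TC\subseteq\NC\subseteq\mathrm{L}\subseteq\parL\subseteq\PT$, with logtime-uniform circuits; see~\cite{Vol}. The class $\Tht$ consists of the languages decidable in polynomial time with $O(\log n)$ queries to an $\NP$ oracle or, equivalently, with polynomially many parallel queries~\cite{BH}. Hardness for $\parL$ and the classes above it refers to logspace many-one reductions. Hardness for $\NC$ and the classes below it refers to constant-depth reductions, that is, to $\AC$ circuits with oracle gates. We rely on the following results.

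\begin{description}
\item[(F1)] The problem $\LIN$ of deciding whether a linear system over $\mathrm{GF}(2)$ is solvable is $\parL$-complete~\cite{BDHM,ABISV}. Moreover $\mathrm{L}^{\parL}=\parL$~\cite{HRV}.
\item[(F2)] Variable-free formulae over any fixed finite set of connectives can be evaluated in $\NC$. For $\{\land,\lor,0,1\}$ this problem is $\NC$-complete~\cite{Buss}.
\item[(F3)] Let every node of a rooted tree carry a propositional formula, which may contain a linking variable for each child of the node. A node has value $1$ if its formula is satisfiable once the linking variables are replaced by the values of the children, and value $0$ otherwise. Deciding the value of the root is in $\Tht$~\cite{Got95}.
\item[(F4)] Under parsimonious reductions, counting the models of a 3CNF formula is $\#\PT$-complete~\cite{Val}, and counting the assignments $a$ with $\forall y\,\psi(a,y)$ for a propositional formula $\psi$ is $\ScoNP$-complete~\cite{DHK}. Moreover $\ScoNP=\#{\cdot}\PT^{\NP}$~\cite{HV}.
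\end{description}

For a finite set $B$ of Boolean functions, let $\cl{B}$ be the clone generated by $B\cup\{0,1\}$, that is, its closure under projections and composition. By Post's classification~\cite{Post}, $\cl{B}$ is one of the seven clones in Table~\ref{tab:clones}.

\begin{table}[tb]
\centering
\begin{tabular}{c|l|l}
Clone & Members & Generated with $0,1$ by\\\hline
$\cBF$ & all functions & $\land,\neg$\\
$\cM$ & monotone functions & $\land,\lor$\\
$\cL$ & affine functions over $\mathrm{GF}(2)$ & $\oplus$\\
$\cV$ & constants and disjunctions of variables & $\lor$\\
$\cE$ & constants and conjunctions of variables & $\land$\\
$\cN$ & constants and literals & $\neg$\\
$\cI$ & constants and variables & the empty set
\end{tabular}
\medskip
\caption{The clones that contain both constants.}\label{tab:clones}
\end{table}

Below logarithmic space the encoding matters, so we fix it. Formulae are strings. A connective of arity $r\ge2$ is written $f(\varphi_1,\dots,\varphi_r)$, while unary connectives and $L$ are prefixes without brackets. Constant functions are used only as the nullary connectives $0$ and $1$. Propositions have binary names, and blanks between tokens are ignored. Strings that are not well-formed instances are rejected. Counting brackets shows that well-formedness, the parse tree and its ancestor relation are computable in $\TC$. In the text we use infix notation.

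Say that $B$ \emph{implements} a function $g$ if $g$ is defined by a $(B\cup\{0,1\})$-formula in which each variable occurs once. The next two lemmas are standard (cf.~\cite{Lew,Sch}).

\begin{lemma}\label{lem:impl}
$B$ implements each of $\neg,\land,\lor$ that belongs to $\cl{B}$. If $\cl{B}=\cL$, then $B$ implements $\oplus$.
\end{lemma}

\begin{proof}
If $B\not\subseteq\cM$, fixing all but one argument of a non-monotone function suitably gives $\neg$.

Let $B\subseteq\cM$ and $\land\in\cl{B}$. Some $f\in B$ is not in $\cV$, so it has a minimal true point with at least two ones. Keep two of these arguments and fix the others as in that point. The result is $\land$. The argument for $\lor$ is dual.

Let $B\not\subseteq\cM$, and let $\cl{B}$ contain $\land$ or $\lor$. Some $f\in B$ is not affine. In its polynomial over $\mathrm{GF}(2)$, choose a monomial that is minimal among those of degree at least two. Set the variables outside it to $0$, and all but two of its variables to $1$. The result has the form $(x+\alpha)(y+\beta)+\gamma$, which together with $\neg$ gives $\land$ and $\lor$.

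If $\cl{B}=\cL$, some $f\in B$ depends on two arguments. Fixing the others gives $\oplus$ or its negation. \qed
\end{proof}

\begin{lemma}\label{lem:nf}
Let $B$ be a finite subset of $\cV$, $\cE$ or $\cL$. In $\TC$ one can evaluate a propositional $B$-formula and convert it into an equivalent constant, disjunction of propositions, conjunction of propositions or affine form, according to the clone.
\end{lemma}

\begin{proof}
Let $\circ$ be $\lor$, $\land$ or $\oplus$, respectively. Each connective is the $\circ$-sum of a constant and of the arguments it depends on. Call a node of the parse tree live if the path from the root to it enters only such arguments. The value of the formula is the $\circ$-sum of the constants of the live connectives and the values of the live propositions. The normal form can be read off from the values at the all-zero assignment (all-one for $\cE$) and at its neighbours. \qed
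\end{proof}

\section{Autoepistemic Logic}\label{sec:ael}

Autoepistemic formulae are built from propositions by Boolean connectives and the operator $L$. We call $L\varphi$ a \emph{belief}. The relation $\models$ is propositional consequence, with beliefs treated as atoms.

\begin{definition}
A set $\Delta$ of formulae is a \emph{stable expansion} of $\Sigma$ if
\[
\Delta=\bigl\{\psi \bigm| \Sigma\cup\{L\chi\mid\chi\in\Delta\}\cup\{\neg L\chi\mid\chi\notin\Delta\}\models\psi\bigr\}.
\]
\end{definition}

Let $B$ and $C$ be finite sets of Boolean functions. In a \emph{$(B,C)$-formula}, the connectives outside the scope of every $L$ belong to $B$ and all others belong to $C$. Each of the following problems receives a finite set $\Sigma$ of $(B,C)$-formulae. The reasoning problems also receive a \emph{query} $\varphi$ with connectives from $C$, since a query is the content of a possible belief.
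\begin{itemize}
\item $\EXP(B,C)$: does $\Sigma$ have a stable expansion?
\item $\MEMB(B,C)$: does some stable expansion of $\Sigma$ contain $\varphi$?
\item $\MEMC(B,C)$: does every stable expansion of $\Sigma$ contain $\varphi$?
\end{itemize}
For $B=C$ these are the problems $\EXP(B)$, $\MEMB(B)$ and $\MEMC(B)$ of~\cite{CMTV}.

We use Niemel\"a's finite description of expansions~\cite{Nie} in the following form. List the \emph{occurrences} of beliefs in $\Sigma$, nested ones included, as $L\varphi_1,\dots,L\varphi_k$. If there is a query $\varphi$, the list also includes the occurrences in $L\varphi$, and $\varphi_k=\varphi$. For $b\in\{0,1\}^k$ and a subformula $\psi$, let $\psi[b]$ be the propositional formula obtained by replacing each outermost $L\varphi_i$ in $\psi$ by $b_i$. Define $\Sigma[b]$ likewise, and let $\one$ be the all-one vector.

\begin{definition}
The vector $b$ is \emph{stable} if $\Sigma[b]$ is satisfiable and, for all $i$, we have $b_i=1$ iff $\Sigma[b]\models\varphi_i[b]$. The set $\Sigma$ is \emph{safe} if $\Sigma[\one]$ is satisfiable.
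\end{definition}

\begin{lemma}\label{lem:vec}
The inconsistent set of all formulae is a stable expansion of $\Sigma$ iff $\Sigma$ is not safe. The consistent stable expansions $\Delta$ correspond bijectively to the stable vectors $b$, by the rule that $b_i=1$ iff $\varphi_i\in\Delta$.
\end{lemma}

\begin{proof}
Let $\psi^\Delta$ arise from $\psi$ by replacing each outermost $L\chi$ by $1$ if $\chi\in\Delta$, and by $0$ otherwise. Then $\Delta$ is a stable expansion iff $\Delta=\{\psi\mid\Sigma^\Delta\models\psi^\Delta\}$. This gives the first claim. It also shows that the vector of a consistent expansion is stable.

By induction on the nesting depth of $L$, each $b$ determines exactly one set $\Delta_b$ with $\Delta_b=\{\psi\mid\Sigma[b]\models\psi^{\Delta_b}\}$. An expansion with vector $b$ must equal $\Delta_b$, so the correspondence is injective. If $b$ is stable, another induction on the depth shows that $\varphi_i\in\Delta_b$ iff $b_i=1$. Hence $\Sigma^{\Delta_b}=\Sigma[b]$, and $\Delta_b$ is a consistent stable expansion with vector $b$. \qed
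\end{proof}

In particular, a stable vector gives the same value to all occurrences of a belief.

\section{Complexity Results}\label{sec:results}

The classification is given by Table~\ref{tab:main}. We write $\K(B,C)$ for the entry belonging to $(B,C)$.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|cccc}
$\cl{B}\ \backslash\ \cl{C}$ & $\cI,\cN,\cL$ & $\cE,\cV$ & $\cM$ & $\cBF$\\\hline
$\cBF$ & $\Sig$ & $\Sig$ & $\Sig$ & $\Sig$\\
$\cM,\cV$ & $\NP$ & $\NP$ & $\Sig$ & $\Sig$\\
$\cL$ & $\parL$ & $\NP$ & $\Sig$ & $\Sig$\\
$\cE,\cN,\cI$ & $*$ & $\TC$ & $\NC$ & $\Tht$
\end{tabular}
\medskip
\caption{The class $\K(B,C)$. The entry $*$ is $\TC$ if $B\cup C$ contains a connective of arity at least two. Otherwise it is $\ACtwo$ if $\neg\in B\cup C$, and $\AC$ if not.}\label{tab:main}
\end{table}

Two observations serve all problems at once. For the upper bounds, let $\STAB(B,C)$ ask, given $\Sigma$, a query and a bit $\varepsilon$, whether there is a stable vector with $b_k=\varepsilon$. Let $\UNSAFE(B,C)$ ask whether $\Sigma$ is not safe. We call the pair $(B,C)$ \emph{solvable in} a class if both problems belong to it.

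\begin{lemma}\label{lem:upper}
If $(B,C)$ is solvable in one of the classes of Table~\ref{tab:main}, then this class contains $\EXP(B,C)$, $\MEMB(B,C)$ and the complement of $\MEMC(B,C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:vec}, an expansion exists iff $\Sigma$ is not safe or there is a stable vector (for an arbitrary query). Some expansion contains the query iff $\Sigma$ is not safe or there is a stable vector with $b_k=1$. Some expansion omits it iff there is a stable vector with $b_k=0$. All the classes are closed under union. They also contain the syntax check, which is in $\AC$ if no connective has arity above one. \qed
\end{proof}

For the lower bounds we have to eliminate constants. In~\cite{CMTV}, $1$ is replaced by a new premise $t$, and $0$ by a belief $Lq$ with $q$ fresh. This preserves the consistent expansions, but it can destroy the inconsistent one, as $\Sigma=\{0\}$ shows. We therefore use the following variant.

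\begin{lemma}\label{lem:transfer}
Let $G,H\subseteq\{\neg,\land,\lor,\oplus\}$, and suppose that $B$ implements every member of $G$ and $C$ every member of $H$. Then a safe set $\Sigma$ of $(G\cup\{0,1\},H\cup\{0,1\})$-formulae can be transformed in $\TC$ into a safe set $\Sigma'$ of $(B,C)$-formulae with the same number of stable expansions.
\end{lemma}

\begin{proof}
Replace the connectives by their implementations. No subformula is duplicated, so this is possible in $\TC$, and it changes neither the stable vectors nor safety. Let $t,q$ be fresh. Add the premise $t$, replace each $1$ by $t$, and replace each $0$ in the scope of an $L$ by $Lq$. If some $h\in B$ has $h(1,\dots,1)=0$, replace each remaining $0$ by $h(t,\dots,t)$; otherwise replace it by $Lq$.

In the first case $\Sigma'[\one]$ is equivalent to $\Sigma[\one]\cup\{t\}$. In the second case it is satisfied by the all-one assignment. So $\Sigma'$ is safe.

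Since $q$ occurs only under $L$, every stable vector of $\Sigma'$ gives $Lq$ the value $0$. If $b'$ extends $b$ by these zeros, then $\Sigma'[b']$ is equivalent to $\Sigma[b]\cup\{t\}$, and given $t$ the translation of $\varphi_i$ under $b'$ is equivalent to $\varphi_i[b]$. As $t$ is fresh, $b'$ is stable iff $b$ is. Now apply Lemma~\ref{lem:vec}. \qed
\end{proof}

\subsection{Expansion Existence}

\begin{theorem}\label{thm:exp}
For all finite sets $B,C$ of Boolean functions, $\EXP(B,C)$ is $\K(B,C)$-complete. In particular:
\begin{itemize}
\item If $\cl{B}$ is $\cBF$ or $\cM$, then $\EXP(B)$ is $\Sig$-complete.
\item If $\cl{B}$ is $\cV$, then $\EXP(B)$ is $\NP$-complete.
\item If $\cl{B}$ is $\cL$, then $\EXP(B)$ is $\parL$-complete.
\item If $\cl{B}$ is $\cE$, then $\EXP(B)$ is $\TC$-complete.
\item If $\cl{B}$ is $\cN$ or $\cI$ and all connectives have arity at most one, then $\EXP(B)$ is $\ACtwo$-complete or in $\AC$, respectively. If some connective has larger arity, it is $\TC$-complete.
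\end{itemize}
\end{theorem}

We prove the theorem in a series of propositions, beginning with the affine case. Let $B,C\subseteq\cL$, and let $x$ be the vector of all propositions of the instance. Apply Lemma~\ref{lem:nf} to the premises and to the $\varphi_i$, treating outermost occurrences of beliefs as variables. This yields matrices $A,D$, vectors $c,u_i,v_i$ and bits $e_i$ over $\mathrm{GF}(2)$ such that, for every $b$,
\begin{itemize}
\item the models of $\Sigma[b]$ are the solutions $x$ of $Ax+Db=c$, and
\item the value of $\varphi_i[b]$ at $x$ is $u_i\tr x+v_i\tr b+e_i$.
\end{itemize}

\begin{lemma}\label{lem:system}
A vector $b$ is stable iff there are vectors $x^0,\dots,x^k$ and $w^1,\dots,w^k$ with
\begin{align}
Ax^i+Db&=c &&(0\le i\le k),\label{eq:1}\\
u_i\tr x^i+v_i\tr b+e_i&=b_i &&(1\le i\le k),\label{eq:2}\\
A\tr w^i&=b_iu_i &&(1\le i\le k).\label{eq:3}
\end{align}
\end{lemma}

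\begin{proof}
Let $b$ be stable and let $x^0$ be a model of $\Sigma[b]$. If $b_i=0$, let $x^i$ be a model of $\Sigma[b]$ that falsifies $\varphi_i[b]$, and put $w^i=0$. If $b_i=1$, put $x^i=x^0$. In this case $\varphi_i[b]$ is true on the whole coset $x^0+\ker A$. So $u_i$ is orthogonal to $\ker A$ and hence lies in the image of $A\tr$, which provides $w^i$.

Conversely, suppose that the equations hold. By \eqref{eq:1}, all $x^i$ are models of $\Sigma[b]$. If $b_i=0$, then $x^i$ falsifies $\varphi_i[b]$ by \eqref{eq:2}. If $b_i=1$, then by \eqref{eq:3} every model $x$ of $\Sigma[b]$ satisfies
\[
u_i\tr x=(w^i)\tr Ax=(w^i)\tr(c+Db).
\]
Thus $\varphi_i[b]$ has the same value in all models. By \eqref{eq:2}, this value is $1$. \qed
\end{proof}

\begin{proposition}\label{prop:affine}
If $B,C\subseteq\cL$, then $(B,C)$ is solvable in $\parL$.
\end{proposition}

\begin{proof}
The vectors $u_i$ are fixed by the input. Hence \eqref{eq:1}--\eqref{eq:3} form a linear system in all the unknowns $b,x^i,w^i$ together, and this system is computable in logarithmic space. Adding the equation $b_k=\varepsilon$ reduces $\STAB(B,C)$ to $\LIN$. Further, $\Sigma$ is not safe iff $Ax=c+D\one$ is unsolvable. Both problems are in $\parL$ by (F1). \qed
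\end{proof}

The other upper bounds in the first three rows come from guessing the vector.

\begin{proposition}\label{prop:guess}
Every pair $(B,C)$ is solvable in $\Sig$. If $B$ is contained in $\cM$ or $\cL$, and $C$ is contained in $\cV$, $\cE$ or $\cL$, then safety and the stability of a given vector are decidable in polynomial time, so that $(B,C)$ is solvable in $\NP$.
\end{proposition}

\begin{proof}
Safety and the stability of a given $b$ can be tested with an $\NP$ oracle, which proves the first claim. For the second, let $\Gamma=\Sigma[b]$. We must decide whether $\Gamma$ is satisfiable and, if so, whether it entails a formula $\chi$. By Lemma~\ref{lem:nf}, we may take $\chi$ to be a constant, a disjunction or conjunction of propositions, or an affine form. Constants are trivial, and conjunctions reduce to single propositions.

If $\Gamma$ is affine, then $\Gamma$ and $\Gamma\cup\{\neg\chi\}$ are linear systems in the remaining cases, and Gaussian elimination applies.

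If $\Gamma$ is monotone, it is satisfiable iff the all-one assignment is a model. Assume that it is. A disjunction is entailed iff the assignment that is $0$ exactly on its propositions is not a model. An affine form is entailed iff it is true at the all-one assignment and every proposition it depends on is entailed. These conditions are clearly sufficient, and the first is clearly necessary. If the form depends on a proposition $p$ that is not entailed, then the all-one assignment and its neighbour with $p=0$ are two models on which the form differs. So the second condition is necessary too. \qed
\end{proof}

\begin{proposition}\label{prop:hard}
If $\cl{B}\in\{\cBF,\cM,\cV,\cL\}$, then $\EXP(B,C)$ is $\K(B,C)$-hard, even on safe instances.
\end{proposition}

\begin{proof}
Take propositions $x_i,x_i'$ for $1\le i\le n$. We use two gadgets, adapted from~\cite{CMTV} and~\cite{Got92}, respectively:
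\[
X_\lor=\{x_i\lor Lx_i',\ x_i'\lor Lx_i\mid i\le n\},\qquad
X_\oplus=\{x_i\oplus Lx_i\oplus1,\ x_i\oplus x_i'\mid i\le n\}.
\]
We only consider vectors $b$ that give equal values to equal beliefs, and we let $a_i$ be the value of $Lx_i$. The set $X_\lor[b]$ entails $x_i$ iff $Lx_i'$ has value $0$, and symmetrically for $x_i'$. So the stability conditions for these beliefs say exactly that $Lx_i'$ has value $1-a_i$. The set $X_\oplus[b]$ forces $x_i=a_i$ and $x_i'=1-a_i$, so the stability condition for $Lx_i$ always holds. Each gadget thus chooses an arbitrary assignment $a$.

For a formula $\psi$ in negation normal form, let $\psi'$ be the monotone formula obtained by replacing each negative literal $\neg p$ by $p'$. Let $\bar\ell$ be the complement of the literal $\ell$, and let $z$ be fresh. Given a 3CNF formula over $x_1,\dots,x_n$, define the following sets, with one premise for each clause $\ell_1\lor\ell_2\lor\ell_3$:
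\begin{align*}
\Sigma_1&=X_\lor\cup\{L\ell_1'\lor L\ell_2'\lor L\ell_3'\},\\
\Sigma_2&=X_\oplus\cup\{L(\ell_1'\lor\ell_2'\lor\ell_3')\},\\
\Sigma_3&=X_\oplus\cup\{L((\bar\ell_1)'\land(\bar\ell_2)'\land(\bar\ell_3)')\oplus Lz\oplus1\}.
\end{align*}
Given a linear system, let $\Sigma_4$ consist of $X_\oplus$ and, for each equation $\sum_{i\in I}x_i=\gamma$, the premise $(1-\gamma)\oplus\bigoplus_{i\in I}Lx_i$, with an extra summand $Lz$ if $|I|+\gamma$ is odd. Given $\exists x\forall y\,\psi$ with $\psi$ in negation normal form and $y=(y_1,\dots,y_m)$, define
\begin{align*}
\Sigma_5&=X_\lor\cup\{y_j\lor y_j'\mid j\le m\}\cup\{L\psi'\},\\
\Sigma_6&=X_\oplus\cup\{y_j\oplus y_j'\mid j\le m\}\cup\{L\psi'\},\\
\Sigma_7&=X_\oplus\cup\{\neg\psi\lor z,\ Lz\},
\end{align*}
where in $\Sigma_7$ the gadget is written out with $\land,\lor,\neg$.

All seven sets are safe. Indeed, $\Sigma_1[\one]$ and $\Sigma_5[\one]$ are satisfied by the all-one assignment, and the others by making exactly the unprimed propositions true.

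Let $\Sigma$ be one of the sets, and let $\Sigma[b]$ be satisfiable. Each premise outside the gadget either becomes $1$ or is one of $y_j\lor y_j'$, $y_j\oplus y_j'$, $\neg\psi\lor z$. These can be satisfied whatever the values of the $x_i,x_i'$, so the analysis of the gadgets remains valid. For stable $b$, the theory $\Sigma[b]$ therefore depends, up to equivalence, only on $a$, and so does $b$. Conversely, $a$ comes from a stable vector iff the beliefs dictated by this theory make true those premises that consist of beliefs and constants only. We determine when this happens.

For a literal $\ell$ over the $x_i$, the proposition $\ell'$ is entailed iff $a$ satisfies $\ell$. In $\Sigma_3$ and $\Sigma_4$, the belief $Lz$ is false. Hence the premise for a clause or an equation becomes true iff $a$ satisfies that clause or equation. In $\Sigma_5$ and $\Sigma_6$, the minimal models of the theory are the assignments with $x=a$ that give complementary values to each $p$ and $p'$. On these the monotone formula $\psi'$ agrees with $\psi$, so it is entailed iff $\forall y\,\psi(a,y)$. In $\Sigma_7$, the proposition $z$ is entailed under the same condition.

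Thus the stable expansions correspond bijectively to the solutions $a$ of the given instance. By Lemmas~\ref{lem:impl} and~\ref{lem:transfer} we can pass to $(B,C)$-formulae. For $\cl{B}=\cBF$ use $\Sigma_7$. For $\cl{B}\in\{\cM,\cV\}$ use $\Sigma_5$ if $\cM\subseteq\cl{C}$, and $\Sigma_1$ otherwise. For $\cl{B}=\cL$ use $\Sigma_6$ if $\cM\subseteq\cl{C}$, $\Sigma_2$ if $\cl{C}=\cV$, $\Sigma_3$ if $\cl{C}=\cE$, and $\Sigma_4$ otherwise. \qed
\end{proof}

In the last row of the table there is nothing to guess, and the complexity comes from evaluating nested beliefs.

\begin{proposition}\label{prop:literal}
If $\cl{B}\in\{\cE,\cN,\cI\}$, then there is at most one stable vector, and $(B,C)$ is solvable in $\K(B,C)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nf}, each premise can be converted in $\TC$ into a constant or a conjunction of literals over propositions and occurrences of beliefs. Let $T$ be the set of the propositional literals so obtained, and $R$ the set of the others. If some premise is equivalent to $0$ or $T$ is contradictory, then $\Sigma$ is not safe and has no stable vector. Otherwise, $\Sigma[b]$ is equivalent to $T$ if $b$ satisfies $R$, and is unsatisfiable if not. So $\Sigma$ is safe iff $R$ has no negative literal. The only candidate for a stable vector is $b^*$, defined from the inside out by
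\[
b_i^*=1\iff T\models\varphi_i[b^*].
\]
It is stable iff it satisfies $R$. It remains to compute $b^*$. The occurrences of beliefs form a forest under nesting. Let $a$ be the least model of $T$.

\emph{Arbitrary $C$.} Label node $i$ with $\bigwedge T\land\neg\varphi_i$, in which each child $L\varphi_j$ is replaced by the negation of its linking variable. Convert the label to CNF using auxiliary variables. The value of node $i$ in the sense of (F3) is $1-b_i^*$. Hence $b^*$ can be found with parallel queries to $\NP$, and $(B,C)$ is solvable in $\Tht$.

\emph{$C\subseteq\cM$.} A monotone formula follows from $T$ iff it is true at $a$. By induction, $b_i^*$ is the value at $a$ of the formula obtained from $\varphi_i$ by erasing every $L$. This value is computable in $\NC$ by (F2). If $C\subseteq\cV$ or $C\subseteq\cE$, it is computable in $\TC$ by Lemma~\ref{lem:nf}.

\emph{$C\subseteq\cL$.} Write $\varphi_i[b]$ as $u_i\tr x+v_i\tr b+e_i$, where $v_i$ is supported on the children of $i$. Call $i$ \emph{decided} if every proposition in the support of $u_i$ occurs in $T$. If $i$ is not decided, then $b_i^*=0$. Otherwise $b_i^*=u_i\tr a+e_i+v_i\tr b^*$. Unfolding this recursion gives
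\[
b_i^*=\sum_j\,(u_j\tr a+e_j)\bmod 2.
\]
The sum is over those $j$ in the subtree of $i$, including $i$, for which all nodes on the path from $i$ to $j$ are decided and every step of the path has coefficient $1$ in the vector $v$ of the parent. This condition is first-order definable from the ancestor relation and the coefficients. So $b^*$ is computable in $\TC$.

\emph{All arities at most one.} A formula is now a word over $\{\mathrm{id},\neg,L\}$ followed by a proposition or a constant. The sign of a premise is the parity of the negations before its first $L$, or of all its negations if it has no $L$. An innermost belief is evaluated by one parity computation and a look-up in $T$. Every other belief has the value of the innermost belief in it, flipped once for each negation between the two. All this is possible in $\ACtwo$, and in $\AC$ if there is no negation. \qed
\end{proof}

For $w\in\{0,1\}^n$, let $|w|_1$ be the number of ones in $w$.

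\begin{proposition}\label{prop:lowhard}
For all $B$ and $C$, the problem $\EXP(B,C)$ is
\begin{enumerate}
\item $\Tht$-hard if $\cl{C}=\cBF$,
\item $\TC$-hard if $B\cup C$ contains a connective of arity at least two,
\item $\NC$-hard if $\cl{C}=\cM$,
\item $\ACtwo$-hard if $\neg\in B\cup C$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Consider a clocked polynomial-time machine that asks $O(\log n)$ satisfiability queries. For each of the polynomially many answer strings $s$, consider its computation on the given input with answers $s$. The following two statements are $\NP$ properties of the input and $s$: the computation accepts and all queries answered ``yes'' are satisfiable; some query answered ``no'' is satisfiable. Cook's theorem yields in logarithmic space formulae $\alpha_s$ and $\beta_s$ that are satisfiable iff the respective statement holds. The input is accepted iff, for some $s$, $\alpha_s$ is satisfiable and $\beta_s$ is not. This holds iff the safe set
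\[
\Bigl\{L\bigvee\nolimits_s(\neg L\neg\alpha_s\land L\neg\beta_s)\Bigr\}
\]
has a stable vector, because its propositional theory is empty. Apply Lemma~\ref{lem:transfer}.

2. Let $f\in B\cup C$ have arity $r\ge2$, and let $w\in\{0,1\}^n$ and $1\le m\le n$. Form a string $S$ from $m$ copies of ``$f($'', the proposition $t$, and one block for each $w_i$. The block is ``$,t,\dots,t)$'' with $r-1$ copies of $t$ if $w_i=1$, and consists of equally many blanks if $w_i=0$. Then $S$ is a formula iff $|w|_1=m$. In that case its value at $t=1$ is $g^m(1)$, where $g(z)=f(z,1,\dots,1)$.

If $g^m(1)=0$, then $f$ is not monotone, since it is not constant. We then enclose $S$ in one more application of $f$ that acts as a negation, writing $t$ and $Lq$ for the constants. Put $\Sigma=\{t,S\}$ if $f\in B$, and $\Sigma=\{t,LS\}$ otherwise. If $|w|_1\ne m$, the brackets do not match and the instance is rejected. If $|w|_1=m$, there is a stable vector with theory $\{t\}$. So an oracle gate can test whether $|w|_1=m$, and majority is a disjunction of such tests.

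3. For a variable-free $\{\land,\lor,0,1\}$-formula $\theta$, the safe set $\{L\theta\}$ has a stable vector iff $\theta$ is true. By (F2) and Lemma~\ref{lem:transfer}, this gives $\NC$-hardness under $\TC$ reductions. By part~2, their majority gates can be simulated with oracle gates.

4. If $\neg\in C$, obtain a word $u$ from $w$ by writing $\neg$ for $1$ and $L$ for $0$. The safe set $\{t,Lut\}$ has a stable vector iff $|w|_1$ is even. If $\neg\in B$, write a blank for $0$ instead and take $\{uLq\}$. This set has a stable vector if $|w|_1$ is odd, and has no expansion at all if $|w|_1$ is even. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exp}]
The upper bounds follow from Lemma~\ref{lem:upper} and Propositions~\ref{prop:affine}, \ref{prop:guess} and~\ref{prop:literal}. The lower bounds are Propositions~\ref{prop:hard} and~\ref{prop:lowhard}. Completeness for $\AC$ is trivial under constant-depth reductions. \qed
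\end{proof}

Part~2 of Proposition~\ref{prop:lowhard} exploits the syntax check. The hardness of the conjunctive fragment does not depend on this. It arises from the need to find the scope of $L$.

\begin{proposition}\label{prop:conj}
If $\cl{B}=\cE$, then $\EXP(B)$ is $\TC$-hard even on safe, well-formed instances without blanks.
\end{proposition}

\begin{proof}
Some $f\in B$ is a conjunction of at least two of its arguments. Filling all places but two of these with $t$ gives strings $\alpha,\beta,\gamma$ such that $\alpha\varphi\beta\psi\gamma$ is a formula equivalent to $\varphi\land\psi$ given $t$. Call a string $\beta\psi\gamma$ a closing block. Let $d$ be the length of $\beta t\gamma$, and put $h(1)=\beta t\gamma\beta t\gamma$ and $h(0)=\beta L^dt\gamma$. These strings have equal length, and $h(\varepsilon)$ consists of $1+\varepsilon$ closing blocks. For $w\in\{0,1\}^n$ and $1\le m\le n$, let
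\[
\theta=\alpha^{2n+1-m}\,L\,\alpha^{n+m}\,t\;h(w_1)\cdots h(w_n)\;\beta p\gamma\;h(1-w_1)\cdots h(1-w_n).
\]
This string has $3n+1$ copies of $\alpha$ and $3n+1$ closing blocks, so it is a formula, and $\{t,\theta\}$ is safe. The scope of the displayed $L$ comprises the first $n+m$ closing blocks, and $p$ lies in block number $n+|w|_1+1$.

If $|w|_1\ge m$, then $p$ is outside this scope. The premises entail $t$ and $p$, and $\one$ is stable. If $|w|_1<m$, the premises require a belief whose content has the conjunct $p$, but their propositional part is $\{t\}$. So there is no stable vector. Hence an expansion exists iff $|w|_1\ge m$. \qed
\end{proof}

\subsection{Brave and Cautious Reasoning}

\begin{theorem}\label{thm:mem}
For all finite sets $B,C$ of Boolean functions, $\MEMB(B,C)$ and the complement of $\MEMC(B,C)$ are $\K(B,C)$-complete. In particular, if $\cl{B}=\cL$, then $\MEMB(B)$ and $\MEMC(B)$ are both $\parL$-complete.
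\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:upper} and Propositions~\ref{prop:affine}, \ref{prop:guess} and~\ref{prop:literal}.

For $\TC$-hardness, add the query $t$ to the instances in part~2 of Proposition~\ref{prop:lowhard}. If such an instance is well formed, it has an expansion, and all its expansions contain $t$. So both reasoning problems accept iff $|w|_1=m$.

Every other reduction above produces a set $\Sigma$ that has either a consistent expansion or no expansion at all. Let $p$ be fresh. Adding the premise $p$ changes neither the stable vectors nor safety, and no consistent expansion of $\Sigma$ itself contains $p$. Hence the following are equivalent: $\Sigma$ has an expansion; some expansion of $\Sigma\cup\{p\}$ contains $p$; not every expansion of $\Sigma$ contains $p$. This transfers the remaining lower bounds. The last claim holds because $\parL$ is closed under complement. \qed
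\end{proof}

\section{Counting Complexity}\label{sec:count}

Let $\#\EXP(B,C)$ be the problem of computing the number of stable expansions of a finite set of $(B,C)$-formulae. For $B=C$, the first two items below and polynomial-time computability in the other cases are due to~\cite{CMTV}.

\begin{theorem}
Let $B,C$ be finite sets of Boolean functions.
\begin{itemize}
\item If $\K(B,C)$ is $\Sig$, then $\#\EXP(B,C)$ is $\ScoNP$-complete under parsimonious reductions.
\item If $\K(B,C)$ is $\NP$, then $\#\EXP(B,C)$ is $\#\PT$-complete under parsimonious reductions.
\item If $\K(B,C)$ is $\parL$, then $\#\EXP(B,C)$ is complete, under logspace Turing reductions, for the functions computable in logarithmic space with a $\parL$ oracle. The number of consistent expansions is zero or a power of two.
\item In all other cases there are at most two expansions, and $\#\EXP(B,C)$ is Turing equivalent to $\EXP(B,C)$. The reductions are logspace for $\Tht$ and constant-depth otherwise.
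\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:vec}, we have to count the stable vectors and add one if $\Sigma$ is not safe. Stability and safety are decidable in $\PT^{\NP}$, and in the second case in $\PT$ (Proposition~\ref{prop:guess}). The reductions in Proposition~\ref{prop:hard} are parsimonious. The first two items now follow from (F4).

For the third item, write the system of Lemma~\ref{lem:system} as $M_1b+M_2z=d$, where $z$ collects the unknowns other than $b$ and has length $N$. Suppose that the system is solvable. Its solution space has dimension $k+N-\operatorname{rank}(M_1\,M_2)$. The nonempty fibres of the projection to $b$ have dimension $N-\operatorname{rank}M_2$. So the number of stable vectors is
\[
2^{\,k-\operatorname{rank}(M_1\,M_2)+\operatorname{rank}M_2}.
\]
The rank of a matrix is the number of columns outside the span of the preceding ones. Hence solvability, both ranks and safety can be determined in logarithmic space with an oracle for $\LIN$. Conversely, testing the count for zero decides the $\parL$-complete problem $\EXP(B,C)$.

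In the remaining cases there is at most one stable vector. Its existence and safety are decidable in $\K(B,C)$ by Proposition~\ref{prop:literal}, and $\EXP(B,C)$ is complete for this class. The converse reduction is again a test for zero. \qed
\end{proof}

\section{Conclusion}\label{sec:concl}

The affine fragment of autoepistemic logic is exactly as hard as solving linear equations over $\mathrm{GF}(2)$. This answers the question left open in~\cite{CMTV}. In particular, reasoning in this fragment can be parallelized efficiently, and it is not $\PT$-complete unless $\PT=\parL$. Upper and lower bounds now match for every set of connectives, even when the connectives inside and outside the belief operator are chosen independently.

The entries of Table~\ref{tab:main} below logarithmic space refer to the string encoding of Section~\ref{sec:prelim}. For some pairs our $\TC$ lower bound reflects the cost of checking the syntax, and an input format that displays the scopes of $L$ may lower these entries. We have not treated premises given as circuits, or as constraints in Schaefer's framework. For affine constraints, Lemma~\ref{lem:system} applies unchanged.

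\begin{thebibliography}{99}

\bibitem{ABISV} E.~Allender, M.~Bauland, N.~Immerman, H.~Schnoor, H.~Vollmer. The complexity of satisfiability problems: Refining Schaefer's theorem. \emph{J. Comput. Syst. Sci.} 75(4):245--254, 2009.

\bibitem{BMTV} O.~Beyersdorff, A.~Meier, M.~Thomas, H.~Vollmer. The complexity of propositional implication. \emph{Inf. Process. Lett.} 109(18):1071--1077, 2009.

\bibitem{BDHM} G.~Buntrock, C.~Damm, U.~Hertrampf, C.~Meinel. Structure and importance of logspace-MOD class. \emph{Math. Systems Theory} 25:223--237, 1992.

\bibitem{Buss} S.~R. Buss. The Boolean formula value problem is in ALOGTIME. In \emph{Proc. 19th STOC}, 123--131, 1987.

\bibitem{BH} S.~R. Buss, L.~Hay. On truth-table reducibility to SAT. \emph{Inf. Comput.} 91(1):86--102, 1991.

\bibitem{CMTV} N.~Creignou, A.~Meier, M.~Thomas, H.~Vollmer. The complexity of reasoning for fragments of autoepistemic logic. arXiv:1006.0220, 2010. Our references are to this version; a journal version appeared in \emph{ACM Trans. Comput. Log.} 13(2), 2012.

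\bibitem{DHK} A.~Durand, M.~Hermann, P.~G. Kolaitis. Subtractive reductions and complete problems for counting complexity classes. \emph{Theor. Comput. Sci.} 340(3):496--513, 2005.

\bibitem{Got92} G.~Gottlob. Complexity results for nonmonotonic logics. \emph{J. Log. Comput.} 2(3):397--425, 1992.

\bibitem{Got95} G.~Gottlob. NP trees and Carnap's modal logic. \emph{J. ACM} 42(2):421--457, 1995.

\bibitem{HV} L.~Hemaspaandra, H.~Vollmer. The satanic notations: counting classes beyond \#P and other definitional adventures. \emph{SIGACT News} 26(1):2--13, 1995.

\bibitem{HRV} U.~Hertrampf, S.~Reith, H.~Vollmer. A note on closure properties of logspace MOD classes. \emph{Inf. Process. Lett.} 75(3):91--93, 2000.

\bibitem{Lew} H.~R. Lewis. Satisfiability problems for propositional calculi. \emph{Math. Systems Theory} 13:45--53, 1979.

\bibitem{Moo} R.~C. Moore. Semantical considerations on nonmonotonic logic. \emph{Artif. Intell.} 25(1):75--94, 1985.

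\bibitem{Nie} I.~Niemel\"a. Towards automatic autoepistemic reasoning. In \emph{Proc. JELIA 1990}, LNCS 478, 428--443. Springer, 1991.

\bibitem{Post} E.~Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Annals of Mathematics Studies 5. Princeton University Press, 1941.

\bibitem{Sch} H.~Schnoor. The complexity of model checking for Boolean formulas. \emph{Int. J. Found. Comput. Sci.} 21(3):289--309, 2010.

\bibitem{Tho} M.~Thomas. \emph{On the Complexity of Fragments of Nonmonotonic Logics}. PhD thesis, Leibniz Universit\"at Hannover, 2010.

\bibitem{TV} M.~Thomas, H.~Vollmer. Complexity of non-monotonic logics. arXiv:1009.1990, 2010.

\bibitem{Val} L.~G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.} 8(3):410--421, 1979.

\bibitem{Vol} H.~Vollmer. \emph{Introduction to Circuit Complexity}. Springer, 1999.

\end{thebibliography}

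\end{document}
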